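# Late-stage growth of field-oriented chains in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and mean-field arguments suggest that field-induced chains in a plane grow as $S\sim(\phi t\ln S)^{1/2}$, with the one-dimensional exponent $1/3$ appearing only in concentrated systems. We analyze a lattice version of this model rigorously, in the thermodynamic limit. We prove that the mean chain length is at least of order $t^{1/3}$. We also prove an opposite inequality: the length is $t^{1/3+o(1)}$ unless the average diffusivity exceeds that of a chain of average length by a power of $t$. Under dynamic scaling, with a scaling function that vanishes at least quadratically at the origin, the dynamic exponent is therefore $z=1/3$ at every volume fraction $\phi$. The square-root law, with or without its logarithm, is then a transient. The reason is that long chains cannot pass each other, so their ends must pair up in order.

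## I. INTRODUCTION

Dipolar colloids in a strong field assemble irreversibly into rigid chains parallel to the field. The rate of this process has been measured for both electric and magnetic suspensions [1,2], and it controls how quickly their rheology changes.

Let $n_s(t)$ be the density of chains of $s$ particles and $\phi$ the volume fraction. The density of chains and the two usual mean lengths are

$$
n=\sum_s n_s,\qquad \ell=\frac{\phi}{n},\qquad S=\frac1\phi\sum_s s^2n_s. \tag{1.1}
$$

The *dynamic scaling hypothesis* [3] states that

$$
n_s(t)=s^{-2}F[s/S(t)], \tag{1.2}
$$

and the *dynamic exponent* is defined by $S\sim t^z$.

For a diffusivity $D(s)\sim1/s$, Miyazima, Meakin, and Family [4] obtained $z=1/2$ in dimension $d\ge2$ and $z=1/3$ in $d=1$. Miguel and Pastor-Satorras [5] introduced the slender-body diffusivity $D(s)\sim\ln s/s$. From a heuristic argument and simulations they concluded that

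$$
S\sim(\phi t\ln S)^{1/2},\qquad d\ge2. \tag{1.3}
$$

Departures from this behavior are known. Fraden, Hurd, and Meyer [1] saw long chains divide the plane into strips, and a crossover to one-dimensional kinetics was reported in Refs. [4,5]. In Ref. [5] it is attributed to high concentration and to chains as long as the system, while Eq. (1.3) is taken to be the asymptotic law of dilute systems.

Later analytical work has mostly concerned other settings. At the level of rate equations, Leyvraz [6] analyzed the scaling function of the kernel $1/s+1/s'$ and found that it vanishes faster than any power at the origin. In $d=1$, Berger, Procaccia, and Sharon [7] proved that clusters with $D(s)=s^{-\alpha}$ have size of order $t^{1/(2+\alpha)}$. The construction and blow-up of the isotropic lattice model in $d\ge2$ are studied in Ref. [8]. We know of no rigorous bound on the exponent for oriented chains with excluded volume in $d=2$.

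In this paper we show that the strip picture of Refs. [1,4,5] requires neither high concentration nor a finite system. A heuristic argument indicates why. Chains of length $S$ leave channels of width $1/\phi$ between them, and chain ends are spaced by about $S$ along a channel. Once $S\gg1/\phi$, an end can only find a partner by diffusing along its channel. This takes a time $S^2/D(S)\sim S^3/\ln S$, which exceeds the time $S^2/(\phi\ln S)$ predicted by Eq. (1.3).

Our proofs do not rely on this argument. To state the results, we introduce the total mobility $M$ and a measure $P$ of polydispersity:

$$
M=\sum_sD(s)n_s,\qquad
P(t)=\max\left\{1,\ \sup_{u\le t}\frac{M(u)/n(u)}{D(\ell(u))}\right\}. \tag{1.4}
$$

Thus $P$ compares the average diffusivity with that of a chain of average length. The derivation of Eq. (1.3) identifies the two. The following statements hold for the planar model of Sec. II and every $0<\phi<1$.

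**Theorem 1.** *There is a universal $c>0$ such that $\ell(t)\ge c\,\phi\,t^{1/3}$ for all $t$.*

**Theorem 2.** *Whenever $t\ge1$ and $\ell=\ell(t)\ge3$,*

$$
t\ \ge\ \ell^{3}\exp\left\{-C\sqrt{\ln\ell\;\ln[P(t)\ln\ell]}\right\}. \tag{1.5}
$$

*The constant $C$ depends only on $\phi$, and can be taken the same for all $\phi\le1/2$.*

Neither theorem assumes scaling. Together they fix the exponent as soon as the distribution has a single scale.

**Corollary.** *(i) If $P(t)=t^{o(1)}$, then $\ell(t)=t^{1/3+o(1)}$.*

*(ii) Suppose that at large times $\sum_ssn_s=\phi$, $S<\infty$, and*

$$
n_s(t)\le A\,s^{-2}\min\{1,(s/S)^2\} \tag{1.6}
$$

*for some constant $A$. This is the case if Eq. (1.2) holds with $F$ bounded and $F(x)=O(x^2)$ at the origin. Then, at large times,*

$$
c\,\phi\,t^{1/3}\le S(t)\le t^{1/3}\exp\left(C'\sqrt{\ln t\,\ln\ln t}\right). \tag{1.7}
$$

Section II defines the model. Section III proves these results and bounds the extent of the dilute regime. Section IV comments on three dimensions, and Sec. V gives our conclusions.

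## II. LATTICE MODEL

Particles occupy the sites of an $L\times L$ torus, at most one per site. Initially each site is occupied independently with probability $\phi$. A *chain* is a maximal vertical run of occupied sites. We use the diffusivity of Ref. [5], including its cutoff at $s=3$:

$$
D(s)=\frac{\ln\max(s,3)}{s}. \tag{2.1}
$$

This function is decreasing, and $D(s)\ge1/s$.

A chain of length $s$ moves rigidly by one site, up or down at rate $D(s)$ each, and left or right at rate $D(s)/2$ each. Moves producing an overlap are rejected. Chains that touch end to end become a single chain. To avoid motion around the torus, chains longer than $L/2$ are kept at rest.

The functions $n_s(t)$ have time derivatives bounded uniformly in $L$, so they converge along a subsequence $L\to\infty$. Our results hold for every such limit. The sums $n$ and $M$ also converge, because chains longer than $s$ have density at most $1/s$. Below we drop terms that vanish in the limit.

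The top particle of a chain is its *head* and the bottom particle its *foot*. Both are called *tips*. When a head and a foot touch, we say that they *die* and that they are *partners*. Chains filling a column have no tips, but there are at most $L$ of them.

We use four properties of the dynamics.

(a) Chains never break, so no tip is ever created. In particular, $n$ decreases from $n(0)=\phi(1-\phi)\le1/4$.

(b) Vertical moves are never rejected. The height of a particle is therefore a martingale, with variance growing at rate $2D(s)$, where $s$ is the current length of its chain. By Doob's inequality, its displacement reaches $x$ during a time interval with probability at most $2x^{-2}\langle\int D(s)\,du\rangle$.

(c) Chains that keep occupying a common row keep their cyclic order, as in single-file diffusion [9].

(d) A chain moves at total rate at most $3D(s)$, and a move reduces the number of chains by at most two. Hence $-dn/dt\le6M$. In particular, $n$ is continuous and positive.

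## III. AGGREGATION IN $d=2$

### A. Lower bound on the growth

We first prove Theorem 1. As in the entropy method of Guo, Papanicolaou, and Varadhan [10], we use the entropy production to control a Dirichlet form. The irreversible moves require a separate estimate.

Let $f(\eta)>0$ be the probability of the configuration $\eta$, and let $\mathcal E=-\sum f\ln f$. Then

$$
\frac{d\mathcal E}{dt}=\sum_{\eta\to\eta'}r\,f(\eta)\ln\frac{f(\eta)}{f(\eta')}, \tag{3.1}
$$

where the sum runs over allowed moves and $r$ is the rate of the move.

A move that joins no chains has an inverse with the same rate. The contribution $I$ of these pairs of moves satisfies

$$
I\ge4\sum_{\rm pairs}r\left[\sqrt{f(\eta)}-\sqrt{f(\eta')}\right]^2. \tag{3.2}
$$

The remaining moves join two or three chains. Let $J=\sum rf(\eta)$ be their total rate, so that $J\le-d\langle N\rangle/dt$, where $N$ is the number of chains. For such a move, let $\mu$ be the length of the shortest chain joined, and put $\theta=\lambda/\mu^2$ with $0<\lambda<1$. The inequality $\ln X\ge1-1/X$ gives

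$$
f(\eta)\ln\frac{f(\eta)}{f(\eta')}\ge f(\eta)\,(1+\ln\theta)-\theta f(\eta'). \tag{3.3}
$$

Given $\eta'$, $\mu$, and the direction of the move, a chain of length $s$ in $\eta'$ can have been formed in at most $3s$ ways. Summing over chains, directions, and $\mu$, we get

$$
\sum r\theta f(\eta')\le12\,\lambda L^2(\ln3)\sum_\mu\mu^{-2}\le22\lambda L^2 .
$$

Moreover, the quantity $U=\sum_{\rm chains}\ln(3s)$ decreases by at least $\ln\mu$ in each joining move. Therefore

$$
\frac{d\mathcal E}{dt}\ge I+J+\ln\frac1\lambda\,\frac{d\langle N\rangle}{dt}+2\frac{d\langle U\rangle}{dt}-22\lambda L^2. \tag{3.4}
$$

To bound $I+J$ from below, consider a chain of length $s\le L/2$ that is not alone in its column. Let $G$ be the sum of the gaps above and below it. With the other chains fixed, it has $G-1$ vertical positions, and a step beyond either extreme position is a joining move.

Let $v_1,\dots,v_{G-1}$ be the values of $\sqrt f$ at these positions, and set $v_0=v_G=0$. The lowest Dirichlet eigenvalue of a path gives

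$$
\sum_{i=0}^{G-1}(v_{i+1}-v_i)^2\ge4\sin^2\!\left(\frac{\pi}{2G}\right)\sum_iv_i^2\ge\frac4{G^2}\sum_iv_i^2 .
$$

After multiplication by $D(s)$, the interior terms on the left are contained in $I$ and the two boundary terms in $J$. Each vertical move belongs to only one such family of positions, so

$$
I+J\ge4\Big\langle\sum_{\rm chains}D(s)/G^2\Big\rangle. \tag{3.5}
$$

The sum omits the $O(L)$ chains excluded above.

Now let $n(a)=\nu$, and let $b>a$ satisfy $n(b)\ge\nu/2$. We have $\sum s\le L^2$ and $\sum G\le2L^2$. Throughout $[a,b]$, chains with $s\le8/\nu$ and $G\le16/\nu$ therefore have density at least $\nu/4$. Hence

$$
I+J\ge L^2\nu^4\ln(8/\nu)/2048 .
$$

A configuration is determined by one row, together with the set of vertical bonds that have exactly one occupied end. A bond has this property with probability at most $2\nu$. Subadditivity of entropy then gives $\mathcal E(b)\le2\nu L^2\ln(e/2\nu)$. Jensen's inequality gives $\langle U(a)\rangle\le\nu L^2\ln(3/\nu)$.

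We choose $\lambda=10^{-5}\nu^4$ and integrate Eq. (3.4) over $[a,b]$. Since $\mathcal E$, $N$, and $U$ are nonnegative,

$$
(b-a)\,\nu^4\ln(1/\nu)\le C_1\,\nu\ln(1/\nu),
$$

with $C_1$ universal. Thus $n$ falls from $\nu$ to $\nu/2$ within a time $C_1\nu^{-3}$. Summing over successive halvings gives $n(t)\le C_2t^{-1/3}$, which is Theorem 1. ∎

### B. Ordered pairing of the tips

We turn to the effect of excluded volume. Inside a horizontal strip, the heads of long chains are ordered, and so are the feet. If many consecutive tips all die, then a single pair of partners determines all the others. Each of the prescribed gaps must then close, and we show that this is exponentially unlikely.

**Proposition.** *Let $0\le a<b\le t$, with $n(b)\ge n(a)/2$. Let $x,\Delta,H$ be positive integers, with $H$ even and $x\le\Delta\le H/4$. Choose $y>0$ and an integer $R\ge3$ such that*

$$
y^2\le2(b-a)D(2\ell(b)),\qquad(1+\gamma)^{R/8}\ge64\Delta^2,\qquad\text{where }\gamma=\frac{y^2}{8x\lceil y\rceil}. \tag{3.6}
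$$

*Then $\beta\ge n(a)/(48R)$, where*

$$
\beta=2n(t)+4HM(a)+\frac{8\Delta}{H}\,n(a)+\frac{6(t-a)D(2H)}{\Delta^2}\,n(a)+\frac4{x^2}\int_a^tM\,du. \tag{3.7}
$$

The proof has four steps.

*1. Exceptional tips.* Cut the torus into horizontal strips of $H$ rows. The rows left over contain $o(L^2)$ tips, which we count as bad. Any other tip alive at time $a$ is called *bad* if one of the following holds:

- (i) It is still alive at time $t$.
- (ii) At time $a$, its chain is shorter than $2H$.
- (iii) At time $a$, it lies in the top $2\Delta$ or bottom $2\Delta$ rows of its strip.
- (iv) Condition (ii) fails, and during $[a,t]$ the particle, alive or not, is displaced vertically by $\Delta$ or makes at least $\Delta^2$ horizontal jumps.
- (v) During $[a,t]$, its vertical displacement reaches $x$ before or at its death.

The five terms of Eq. (3.7) bound the densities of these five classes, in order. For (ii) we use $D(s)\ge1/(2H)$ when $s<2H$. For (iii) we use translation invariance. For (iv) we use $D\le D(2H)$, with property (b) for the vertical motion and Markov's inequality for the horizontal jumps. For (v) we apply property (b) to the displacement stopped at death, and sum over tips.

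Call a tip *clean* if neither it nor its partner is bad. The other tips alive at time $a$ have density at most $2\beta$. By (iii) and (v), a clean tip and its partner start in the same strip.

*2. Order.* Fix a strip and number its rows $0,\dots,H-1$. List the heads in the strip at time $a$ whose chains have length at least $2H$. All these chains occupy row $-H/2$, so the listed heads lie in distinct columns and are cyclically ordered. List the feet in the same way, using row $3H/2$. Every clean tip is listed.

By (iv), the chain of a clean head occupies row $-H/2$ throughout $[a,t]$. Likewise, the chain of a clean foot keeps occupying row $3H/2$. At time $t$, each clean head is in the same column as its partner. Property (c) now shows that the matching of clean heads to clean feet preserves the cyclic order they had at time $a$.

Divide the listed heads, at time $a$, into *blocks* of $R$ consecutive heads. Fewer than $R$ heads per strip remain, which is $o(L^2)$ in total. Call a block *perfect* if its heads are all clean and their partners are, in order, $R$ consecutive listed feet.

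An imperfect block either contains a head that is not clean, or has two neighboring clean heads whose partners are separated by a listed foot. Since the matching preserves order, such a foot is not clean, and it can spoil only one block. Imperfect blocks therefore have density at most $2\beta$.

*3. Perfect blocks.* Call a head *mobile* if at time $b$ it is alive and its chain has length at most $2\ell(b)$. We claim that, for each block, conditionally on the history up to time $a$,

$$
\Pr(\text{the block is perfect and has at least }R/8\text{ mobile heads})\le\frac1{16}. \tag{3.8}
$$

By (iv), the partner of the first head of a perfect block starts less than $2\Delta^2$ columns away from it. There are thus at most $4\Delta^2$ candidates for this partner. Fix one. This prescribes $R$ disjoint head–foot pairs.

For each pair, let $g$ be the height of the foot minus the height of the head minus one. Then $g=0$ when the two join. We may assume $|g(a)|\le2x$ for every pair, since otherwise this pairing cannot make the block perfect. Stop following a pair when either tip dies or is displaced vertically by $x$, or at time $t$. Until then, $|g|\le4x$.

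No moving chain carries two of the tips being followed. Indeed, these would be its head and its foot, whose heights differ by less than $H+2x\le3H/2$. The chain has length at least $2H$, so it would have to wrap around the torus, and it would be at rest.

Consequently each $g$ is a martingale with jumps $\pm1$, and different pairs never jump together. Also $g^2-q$ is a martingale, where

$$
q(u)=2\int_a^u\left[D(s_{\rm head})+D(s_{\rm foot})\right]du'.
$$

Here $q$ is stopped along with the pair, and $D$ is read as zero for a chain at rest.

Let $x_0=\lceil y\rceil$, and let $\sigma$ be the first time at which $|g|\ge x_0$. Define

$$
Z(u)=1+\frac1{8x}\left[\frac{q(u\wedge\sigma)}{x_0}-\psi(u)\right],\qquad
\psi=\begin{cases}g^2/x_0,&u<\sigma,\\ 2|g|-x_0,&u\ge\sigma.\end{cases} \tag{3.9}
$$

If $\sigma>a$, the two expressions for $\psi$ agree at time $\sigma$. Before $\sigma$, $Z$ is a martingale. After $\sigma$ it is a supermartingale, because $|g|$ is convex. Furthermore $Z(a)\le1$, and $Z\ge0$ because $\psi\le2|g|\le8x$.

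The $R$ processes $Z$ are bounded, have finite variation, and have no common jumps. Their product is therefore a supermartingale, with mean at most one.

If the block is perfect with this pairing, every pair ends with $g=0$, and hence with $Z\ge1$. If its head is mobile, the pair ends with $Z\ge1+\gamma$, for one of two reasons:

- If $\sigma$ has occurred, then $Z\ge1+x_0/(8x)\ge1+\gamma$.
- If it has not, then $Z=1+q/(8xx_0)$, and $q\ge2(b-a)D(2\ell(b))\ge y^2$.

By Markov's inequality, the fixed pairing contributes at most $(1+\gamma)^{-R/8}\le1/(64\Delta^2)$ to the probability in Eq. (3.8). Summing over the $4\Delta^2$ candidates proves the claim.

*4. Counting.* Chains longer than $2\ell(b)$ have density at most $n(b)/2$. Mobile heads therefore have density at least $n(b)/2\ge n(a)/4$.

On the other hand, blocks have density at most $n(a)/R$. A mobile head is either unlisted (hence bad), or in an imperfect block, or in a perfect block with fewer than $R/8$ mobile heads, or in a block as in Eq. (3.8). Thus

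$$
\frac{n(a)}4\le\beta+2R\beta+\frac{n(a)}8+\frac{n(a)}{16},
$$

which gives $\beta\ge n(a)/(48R)$. ∎

### C. Quasi one-dimensional regime

We now prove Theorem 2. Fix a final time $T\ge1$ with $\ell(T)\ge3$, and set

$$
m=\lfloor\log_2\ell(T)\rfloor,\qquad K=\frac{10^6\,m\,P(T)}{1-\phi},\qquad\Lambda=8\log_2K,\qquad j=\lceil\sqrt{m\Lambda}\,\rceil .
$$

Since $\ell(T)<2^{m+1}$, Eq. (1.5) follows once we show that

$$
T\ge2^{3m-24j}. \tag{3.10}
$$

This is trivial if $8j>m$, so we assume $8j\le m$. Then $j\ge\Lambda$, that is, $2^j\ge K^8$.

For $j\le k\le m$, let $t_k$ be the first time at which $\ell=2^k$. For $k<m$, write the doubling time as

$$
t_{k+1}-t_k=8^kw_k .
$$

An exponent $z>1/3$ would make $w_k$ decay exponentially in $k$. By the definition of $P$,

$$
M(u)\le K\phi\,4^{-k}\qquad\text{for }t_k\le u\le t_{k+1}. \tag{3.11}
$$

Together with property (d), this gives the crude bound

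$$
w_k\ge\frac{4^{-k}}{12K}. \tag{3.12}
$$

The Proposition shows that $w_k$ cannot keep falling at anything like this rate.

**Lemma.** *Let $7j\le k\le m-j$, and let $4^{-k}/(12K)\le w\le\min(w_k,2^{-13j})$. Then $w_{k+i}\ge2^{j-i}K^{-8}w$ for some $1\le i<j$.*

*Proof.* Suppose the contrary. We apply the Proposition with

$$
b=t_{k+1},\qquad a=b-8^kw,\qquad t=t_{k+j},
$$

$$
y=2^k\sqrt w,\qquad x=\lceil2^jy/K^3\rceil,\qquad\Delta=2^{k-3j},\qquad H=2^{k-2j}.
$$

Since $a\ge t_k$, we have $n(b)\ge n(a)/2$ and $n(a)\ge\phi\,2^{-k-1}$. The first condition in Eq. (3.6) holds because $2D(2^{k+2})\ge2^{-k}$.

The lower bound on $w$ gives $y\ge(12K)^{-1/2}$. Hence $\lceil y\rceil\le Ky$ and $x\le2^{j+1}y/K^3$. The upper bound on $w$ then gives $x\le\Delta$. It also follows that

$$
K^22^{-j}/16\le\gamma\le1 .
$$

We take $R=\lceil16\gamma^{-1}\ln(64\Delta^2)\rceil$, which satisfies Eq. (3.6) because $\ln(1+\gamma)\ge\gamma/2$. As $\ln(64\Delta^2)\le2m\le K$,

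$$
R\le257\cdot2^j/K. \tag{3.13}
$$

The assumed upper bounds on $w_{k+1},\dots,w_{k+j-1}$, with Eq. (3.11) and $j\le K$, give

$$
t-a\le8^{k+j}w,
$$

$$
\int_a^tM\,du\le K\phi\,2^k\Big(w+\sum_{i=1}^{j-1}2^iw_{k+i}\Big)\le2\phi\,2^{k+j}K^{-6}w .
$$

We also have $D(2H)\le K/H$ and $x^2\ge4^{k+j}K^{-6}w$. After division by $n(a)$, the five terms of Eq. (3.7) are therefore at most

$$
4\cdot2^{-j},\qquad8K\,4^{-j},\qquad8\cdot2^{-j},\qquad6K\,2^{11j}w,\qquad16\cdot2^{-j}.
$$

The second and fourth are each at most $2^{-j}$, so $\beta\le30\cdot2^{-j}n(a)$. By Eq. (3.13),

$$
\frac{R\beta}{n(a)}\le\frac{7710}{K}<\frac1{48},
$$

which contradicts the Proposition. ∎

To iterate the Lemma, define

$$
\omega_k=\frac{4^{-7j}}{12K}\;2^{-(k-7j)\Lambda/j},\qquad k\ge7j .
$$

Since $\Lambda\le j$, we have $4^{-k}/(12K)\le\omega_k\le2^{-13j}$. Equation (3.12) gives $w_{7j}\ge\omega_{7j}$.

If $w_k\ge\omega_k$ and $k\le m-j$, the Lemma with $w=\omega_k$ provides $1\le i<j$ such that

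$$
w_{k+i}\ge2^{j-i-\Lambda}\omega_k\ge2^{-i\Lambda/j}\omega_k=\omega_{k+i}.
$$

The second inequality is $(j-i)(1-\Lambda/j)\ge0$. Repeating this step, we reach an index $m-j<k<m$ for which

$$
w_k\ge\omega_k\ge2^{-15j-m\Lambda/j}\ge2^{-16j}.
$$

Hence $T\ge8^kw_k\ge2^{3m-19j}$. This proves Eq. (3.10), and with it Theorem 2. The volume fraction enters only through the factor $1/(1-\phi)$ in $K$, which gives the stated uniformity. ∎

### D. Dynamic scaling and the dilute regime

We can now prove the Corollary. If $P=t^{o(1)}$, Theorem 1 gives $\ln P=o(\ln\ell)$. Equation (1.5) then reads $t\ge\ell^{3-o(1)}$, and part (i) follows.

For part (ii), the Cauchy–Schwarz inequality gives $S\ge\ell$. Summing Eq. (1.6) over $s$ gives $n\le3A/S$, so that

$$
\ell\le S\le3A\ell/\phi .
$$

Summing it with the weight $D(s)$ gives $M=O[S^{-2}\ln^2(3S)]$. Since $P$ is finite on bounded time intervals and $\ell$ is nondecreasing, we obtain $P=O[\ln(3\ell)]$. Theorems 1 and 2 now give Eq. (1.7). ∎

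Theorem 2 also has a consequence that needs no hypothesis. If $\ell(t)=t^{z+o(1)}$ with $z>1/3$ along some sequence of times, then along that sequence

$$
P(t)\ge t^{\kappa-o(1)},\qquad\kappa=\frac{(3z-1)^2}{C^2z}>0. \tag{3.14}
$$

Growth as in Eq. (1.3) would thus require the average diffusivity to exceed $D(\ell)$ by a power of time. This contradicts the premise from which Eq. (1.3) is derived.

Finally, the uniformity in $\phi$ limits the extent of the dilute regime. Suppose that $P\le B\ln(3\ell)$, with $B$ independent of $\phi$. Suppose also that, at some time $t\ge1$, the growth has kept up with the mean-field law, in the sense that $\ell^2\ge\phi t/B$. Equation (1.5) then gives $\ell^{1-o(1)}\le B/\phi$, that is,

$$
\ell\le\phi^{-1-o(1)}\qquad(\phi\to0). \tag{3.15}
$$

This agrees with the channel width used in Sec. I. It also suggests why dilute simulations support Eq. (1.3): deviations are expected only once the chains are long compared with $1/\phi$. Our constants are too crude to locate the crossover numerically.

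## IV. AGGREGATION IN $d=3$

The proof of Theorem 1 uses only vertical moves to bound the entropy production from below. It carries over to $d=3$, with $L^3$ in place of $L^2$ and different constants.

The proof of Theorem 2 does not carry over. Parallel chains can move around one another in three dimensions, so property (c) is lost. Our results therefore raise no objection to Eq. (1.3) in $d=3$. If it holds there, the agreement between $d=2$ and $d=3$ found in Ref. [5] is confined to intermediate times.

## V. CONCLUSIONS

We have studied the irreversible growth of oriented chains in a plane, with slender-body diffusion and excluded volume. An entropy estimate shows that the mean length grows at least as $t^{1/3}$. The ordered pairing of chain ends gives the opposite inequality (1.5). Under dynamic scaling in the form (1.6), the exponent is exactly $z=1/3$ at every volume fraction, in an infinite system. The law $S\sim(\phi t\ln S)^{1/2}$ is then a transient, and the quasi one-dimensional regime is the asymptotic one.

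The result has three limitations. The proofs concern the lattice dynamics of Sec. II, not the off-lattice algorithm of Ref. [5]. We have not proved dynamic scaling, or the weaker property $P=t^{o(1)}$; without it, what is established is Theorem 1 and the alternative (3.14). Lastly, Eq. (1.7) does not resolve logarithmic factors, so the law $S\sim(t\ln t)^{1/3}$ suggested by the channel argument remains a conjecture.
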